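# Star Products and the Divergence of Perturbative Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine for which polynomial interactions of a scalar field the perturbation series of the scattering function converges. For interactions of degree at most two, which include the external source, it does. For every interaction of degree at least three it has zero radius of convergence for generic coupling functions and fields. This holds in real time, in every spacetime dimension, for massive fields and (from three dimensions on) for massless fields, and for arbitrary finite renormalizations. The proof rests on the factorization of the scattering function under the normal star product.*

## 1 Introduction

In deformation quantization the scattering operator is replaced by a function on the classical phase space, so its convergence is a question about ordinary power series. Hirshfeld and Henselder [1] computed this *scattering function* in closed form for a scalar field with an external source. From it they obtained the generating functional of a self-interacting field as a formal series. The normal star product used there goes back, in field theory, to Dito [2]. Dütsch and Fredenhagen [3] combined it with causal perturbation theory [4, 5], which defines every term of the series once the coupling is restricted to a bounded region.

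Dyson [6] argued on physical grounds that such series diverge. Hurst and Thirring [7] studied the cubic interaction. Jaffe [8] proved divergence for a class of polynomial interactions in two dimensions, and de Calan and Rivasseau [9] proved it for $\phi^4$ in three. These arguments bound Feynman graphs from below in a kinematic region where their signs can be controlled. For $\phi^4$ in four dimensions there are Lipatov's heuristic asymptotics [10] and rigorous Euclidean upper bounds [11]. In real time the graphs are complex, and convergence is possible: Bahns and Rejzner [12] proved it for the sine-Gordon model in its ultraviolet finite regime.

This paper has two aims. The first is to show that the convergence found in [1] is lost for every polynomial interaction beyond the quadratic one. We know of no published divergence theorem that covers all dimensions, all polynomials and arbitrary finite renormalizations, or that applies to the real-time local scattering function. The second is to show that the divergence follows from locality, without an estimate of any renormalized Feynman integral.

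Suppose the series converges for one interaction region. The scattering function of several spacelike separated copies of that region is a star product of convergent factors, with smooth contractions. We arrange the copies so that the loop expansion of this product has a fold singularity, where it grows factorially. Analytic continuation then shows that it cannot converge near zero coupling either.

Two ingredients are borrowed. The alternative between convergence everywhere and generic divergence was used for normal forms by Pérez-Marco [13], following Ilyashenko. The universal cubic behaviour at a fold is classical in asymptotic analysis [14].

## 2 Star products and the scattering function

We work in Minkowski space with $s\ge1$ space dimensions and set $\hbar=1$. Either $m>0$, or $m=0$ and $s\ge2$. The phase space $\mathcal S$ is the Fréchet space of smooth real solutions of $(\Box+m^2)\phi=0$, which we identify with their Cauchy data at $t=0$. Polynomials are extended to complex fields without comment. The *normal product* is

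$$
(F_1*_NF_2)[\phi]=\exp\Big(\iint dx\,dy\,D^+(x-y)\frac{\delta}{\delta\phi_1(x)}\frac{\delta}{\delta\phi_2(y)}\Big)F_1[\phi_1]F_2[\phi_2]\Big|_{\phi_1=\phi_2=\phi}, \tag{2.1}
$$

where $D^+$ is the vacuum two-point function. We need it only for spacelike separated supports, where $D^+$ is smooth.

Let $V(\phi)=\sum_{j\le d}v_j\phi^j$ with $v_d\ne0$, and let $g$ be a real test function. The scattering function is the renormalized time-ordered exponential

$$
S(g)=\mathcal T\exp\Big(-i\lambda\int gV(\phi)\Big)=\sum_{n\ge0}\lambda^nS_n(g). \tag{2.2}
$$

For $d\ge3$ we use only the following properties.

(i) $S_0=1$ and $S_1(g)[\phi]=-i\int gV(\phi)$. Each $S_n(g)[\phi]$ is a continuous polynomial in $g$ and in the smooth function $\phi$. It has degree at most $n$ in $g$, and depends only on $\phi$ near $\operatorname{supp}g$.

(ii) $S$ is covariant under spatial translations.

(iii) $S(g_1+g_2)=S(g_1)*_NS(g_2)$ if the supports are spacelike separated.

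(iv) The coefficient of $\lambda^n$ in $\log S(g)$ has degree at most $(d-2)n+2$ in $\phi$.

The Epstein–Glaser construction [4, 5] provides series with these properties, whether or not $V$ is renormalizable by power counting. Property (iv) says that a connected graph with $n$ vertices has at least $n-1$ internal lines. By the same count it survives the addition, at each order $n\ge2$, of local terms of degree at most $(d-2)n+2$. The coefficients of these terms, such as mass and coupling renormalizations, may grow arbitrarily with $n$.

Vacuum graphs are removed by passing to

$$
W(g)[\phi]=\log\frac{S(g)[\phi]}{S(g)[0]}=\sum_{n\ge1}\lambda^nW_n(g)[\phi]. \tag{2.3}
$$

Let $Z_0[J]$ be the free generating functional and $D_F$ the Feynman propagator. The normalized generating functional of [1], with coupling function $g$, is

$$
Z[J]=Z_0[J]\,\exp W(g)[iD_FJ]. \tag{2.4}
$$

We say that a power series *converges* if its radius of convergence is positive.

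**Lemma 1.** *Let $F_n$, $n\ge1$, be continuous polynomials of degree at most $cn$ on a real Fréchet space. Suppose that $\sum\lambda^nF_n(x)$ converges for $x$ in a non-meagre set. Then there are a constant $C$ and a continuous seminorm $p$ on the complexified space such that the homogeneous parts satisfy $|F_{n,j}(x)|\le C^np(x)^j$. In particular the series converges for every $x$.*

*Proof.* One of the closed sets $\{x:|F_n(x)|\le k^n\text{ for all }n\}$, $k\in\mathbb N$, contains a ball $x_0+\{p\le1\}$. A polynomial $q$ of one variable satisfies Bernstein's inequality

$$|q(t)|\le(1+2|t|)^{\deg q}\max_{[-1,1]}|q|,\qquad t\in\mathbb C.$$

Let $p(x),p(y)\le1$ and $b=3+3p(x_0)$. Apply the inequality in each variable to $F_n(x_0+t_1x/3+t_2y/3+t_3x_0/b)$ at the point $(3,3i,-b)$. This gives $|F_n(x+iy)|\le C^n$, and Cauchy's estimate bounds the homogeneous parts. ∎

We call $g$ *convergent* if $W(g)[\phi]$ converges for all $\phi\in\mathcal S$, and *divergent* otherwise. By Lemma 1, for a divergent $g$ the series diverges for all $\phi$ outside a meagre set. We write $\mathcal D(\mathcal K)$ for the real test functions supported in a compact set $\mathcal K$.

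**Theorem.** *Let $d\ge3$, and let $S$ have properties (i)–(iv).*

*(a) Let $g\ge0$ be nonzero and supported in $|t|+|\mathbf x|<\rho$. If $m>0$, then either $g$ is divergent, or the sum of $g$ and its translate by $a$ along the $x^1$-axis is divergent for almost every $a>4\rho$. If $m=0$, then some finite sum of spatial translates of $g$ is divergent.*

*(b) Let $\mathcal K$ be any compact set with nonempty interior if $m>0$, or a sufficiently large ball if $m=0$. Then $S(g)[\phi]$ and $W(g)[\phi]$ have zero radius of convergence for all $(g,\phi)$ outside a meagre subset of $\mathcal D(\mathcal K)\times\mathcal S$.*

*(c) If $g$ is divergent and supported in the interior of a compact set $\mathcal K'$, then $Z[J]$ has zero radius of convergence for all $J$ outside a meagre subset of $\mathcal D(\mathcal K')$.*

## 3 The loop expansion

In this section and the next, $g$ is as in part (a) and is assumed to be convergent.

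Let $B$ be the ball $|\mathbf x|<2\rho$, and let $\chi\in C_c^\infty(B)$ equal one for $|\mathbf x|\le\rho$. By finite propagation speed, $W(g)[\phi]$ is unchanged when the Cauchy data are multiplied by $\chi$. Lemma 1 therefore yields a complex Sobolev space of data $X=H^k(B)\oplus H^k(B)$ on which

$$
|W_{n,j}(g)[\phi]|\le C^n\|\phi\|_X^j,\qquad 1\le j\le(d-2)n+2. \tag{3.1}
$$

We introduce a parameter $\epsilon$, whose square plays the role of Planck's constant:

$$
U(\lambda,\epsilon,\phi)=\sum_{n,j}\lambda^n\epsilon^{(d-2)n+2-j}\,W_{n,j}(g)[\phi]. \tag{3.2}
$$

This is $\epsilon^2W(g)[\phi/\epsilon]$ at coupling $\lambda\epsilon^{d-2}$. By (iv), no negative powers of $\epsilon$ occur. Hence for every $R$ there is $\lambda_0>0$ such that $U$ is holomorphic and bounded for $|\epsilon|<2$, $\|\phi\|_X<R$ and $|\lambda|<\lambda_0$.

Let $G$ be the sum of $N$ translates of $g$, with centres $\mathbf x_1,\dots,\mathbf x_N$ at mutual distances greater than $4\rho$. The data on the disjoint balls $\mathbf x_j+B$ can be chosen independently. We collect them in $\Phi=(\phi_1,\dots,\phi_N)\in X^N$, with the maximum norm, and put $\mathbf U(\Phi)=\sum_jU(\lambda,\epsilon,\phi_j)$.

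For $i\ne j$ let $D_{ij}$ be the Cauchy data of $D^+$ on the $i$-th ball in its first argument and on the $j$-th ball in its second. Put $D_{ii}=0$. These kernels are smooth, so they form a symmetric *nuclear* tensor

$$\mathbf D=\sum_\alpha u_\alpha\otimes u'_\alpha,\qquad \sum_\alpha\|u_\alpha\|\,\|u'_\alpha\|<\infty.$$

The infimum of such sums is the nuclear norm. We also regard $\mathbf D$ as a map from linear forms to vectors.

Define the series $U_G$ by (3.2) with $G$ in place of $g$. Properties (ii) and (iii) give the following identity of formal series in $\lambda$:

$$
U_G(\Phi)=Y(\Phi)-Y(0),\qquad Y=\epsilon^2\log\Big(e^{\frac12\epsilon^2\mathbf D(\partial,\partial)}\,e^{\mathbf U/\epsilon^2}\Big). \tag{3.3}
$$

By Wick's theorem $Y$ is a sum of connected graphs. Their lines are the smooth kernels $\mathbf D$ and their vertices are the derivatives of $\mathbf U$. All ultraviolet renormalization is contained in the vertices.

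We need one elementary estimate. Suppose that the vertices of valence $k$ have norm at most $k!\,C^k$, and that the lines have nuclear norm at most $C$. Then the graphs with $w$ vertices and $I$ lines contribute at most

$$
C_1^{I+w}\,I!/w!\,. \tag{3.4}
$$

Indeed, the factors $k!$ cancel against the symmetry factors, and there is a factor $1/w!$ for the vertices. There are at most $2^{2I+w}$ choices of valences and at most $2^II!$ pairings of the legs.

The vacuum term has the form $Y(0)=\sum_nc_n\lambda^n\epsilon^{(d-2)n+2}$. The graphs contributing to $c_n$ have $w\le n$ and $2I\le(d-2)n+2w$. Summing (3.4) over the distributions of the order $n$ among the vertices, and using (3.1), we find

$$
|c_n|\le C^n\,\Gamma\big(1+(d-2)n/2\big). \tag{3.5}
$$

Now fix a smooth *background* $\Phi$ with $\|\Phi\|\le R/2$, and set

$$
\Psi=\Phi-\mathbf D\mathbf U'(\Phi),\qquad T=\mathbf D\mathbf U''(\Phi),\qquad \boldsymbol\Delta=(1-T)^{-1}\mathbf D. \tag{3.6}
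$$

The tensor $\boldsymbol\Delta$ is symmetric. For any linear form $\alpha$ we have the Gaussian shift formula

$$
\big(e^{\frac12\epsilon^2\mathbf D(\partial,\partial)}F\big)(\Phi-\mathbf D\alpha)=e^{-\mathbf D(\alpha,\alpha)/2\epsilon^2}\Big(e^{\frac12\epsilon^2\mathbf D(\partial,\partial)}\big[e^{-\alpha(\,\cdot\,-\Phi)/\epsilon^2}F\big]\Big)(\Phi).
$$

The choice $\alpha=\mathbf U'(\Phi)$ removes the vertices of valence one. Summing the chains of vertices of valence two then gives

$$
Y(\Psi)=Y_0+\epsilon^2Y_1+\sum_{L\ge2}\epsilon^{2L}Y_L. \tag{3.7}
$$

Here $Y_0=\mathbf U-\frac12\mathbf D(\mathbf U',\mathbf U')$ and $Y_1=-\frac12\operatorname{Tr}\log(1-T)$. For $L\ge2$, $Y_L$ is the finite sum over connected $L$-loop graphs with lines $\boldsymbol\Delta$ and vertices $\mathbf U^{(k)}(\Phi)$, $k\ge3$. Each graph is divided by the order of its automorphism group.

The function $Y_L(\lambda,\epsilon)$ is holomorphic wherever $1-T$ is invertible. Its graphs have $I-w=L-1$ and $I\le3L-3$. By Cauchy's estimates for the vertices and (3.4), $|Y_L|\le C^LL!$ locally uniformly.

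Let $\Omega$ be the set of $|\lambda|<\lambda_0$ for which $1-T$ is invertible at $\epsilon=0$. The operator $T$ is compact and vanishes at $\lambda=0$. By the analytic Fredholm theorem, $\Omega$ is the complement of a discrete set, and so it is connected. Define holomorphic functions $y_l$ on $\Omega$ by

$$
\sum_l\epsilon^l\,y_l(\lambda)=\sum_{L\ge2}\epsilon^{2L}Y_L(\lambda,\epsilon)-Y(0). \tag{3.8}
$$

The bound on $Y_L$, Cauchy's estimate in $\epsilon$ and (3.5) give

$$
|y_l|\le C^l\,\Gamma(1+l/2)\quad\text{on each compact subset of }\Omega. \tag{3.9}
$$

This argument applies to any symmetric nuclear $\mathbf D$. If $\mathbf D$ depends holomorphically on a parameter, so do the $y_l$, and (3.9) is locally uniform in that parameter.

Suppose that $G$ is convergent as well. By (3.3) and (3.7), the series (3.8) equals $U_G(\Psi)-Y_0-\epsilon^2Y_1$. The estimate (3.1) holds for $G$, possibly with a larger Sobolev index. The larger index does no harm, because $\Phi$ and $\mathbf D$ are smooth, so that $\Psi$ is holomorphic with values in every Sobolev space. Thus (3.8) is the Taylor series of a function holomorphic near $\lambda=\epsilon=0$. For some $\lambda_1>0$ we obtain

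$$
|y_l(\lambda)|\le C^l\qquad(|\lambda|\le\lambda_1). \tag{3.10}
$$

We call the sequence $y_l$ *negligible* on a set if, for every $\eta>0$, it is bounded there by $C_\eta\,\eta^l\,\Gamma(1+l/2)$. The bound (3.10) implies negligibility, and negligibility can be continued analytically.

**Lemma 2.** *Let the $y_l$ be holomorphic on a plane domain and satisfy (3.9) on its compact subsets. Suppose they are negligible on a compact subset $E$ which is either a disc or a real set of positive measure. Then they are negligible on every compact subset. The conclusion is uniform in further parameters if the hypotheses are.*

*Proof.* The set $E$ is not polar. By the two-constants theorem [15], for each compact $E_1$ there are a compact $E_2$ and $0<\vartheta<1$ such that

$$\sup_{E_1}|y|\le\big(\sup_E|y|\big)^\vartheta\big(\sup_{E_2}|y|\big)^{1-\vartheta}$$

for all holomorphic $y$. Applied to $y_l$, this gives the bound $C_\eta^\vartheta(\eta^\vartheta C^{1-\vartheta})^l\,\Gamma(1+l/2)$, with $\eta$ arbitrary. ∎

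## 4 The fold singularity

We say that $(\mathbf D,\Phi)$ has a *fold* if there is a holomorphic function $\lambda_c(\epsilon)$, with $|\lambda_c(0)|<\lambda_0$, that has the following property. Put $\delta=\lambda-\lambda_c(\epsilon)$. Near $\delta=\epsilon=0$ the operator $1-T$ is invertible for $\delta\ne0$, the tensor $\delta\,\boldsymbol\Delta$ extends holomorphically, and at $\delta=\epsilon=0$

$$
\delta\,\boldsymbol\Delta=c\,e\otimes e,\qquad c\ne0,\qquad\gamma:=\mathbf U'''(\Phi)(e,e,e)\ne0. \tag{4.1}
$$

**Lemma 3.** *If there is a fold, the $y_l$ are not negligible on any disc in $\Omega$.*

*Proof.* Otherwise, by Lemma 2, they are negligible on a closed annulus around $\lambda_c(0)$. Choose $\delta_1$ and $\epsilon_1$ so small that $\lambda_c(\epsilon)+\delta$ lies in such an annulus for $|\delta|=\delta_1$ and $|\epsilon|\le\epsilon_1$. Substitute $\lambda=\lambda_c(\epsilon)+\delta$ in (3.8), and expand again as $\sum\epsilon^l\tilde y_l(\delta)$. On $|\delta|=\delta_1$, Cauchy's estimate gives

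$$
|\tilde y_l|\le\sum_{j\le l}\epsilon_1^{\,j-l}\sup|y_j|.
$$

The sequence $\epsilon_1^{-l}$ is negligible, and $\Gamma(1+x)\Gamma(1+y)\le\Gamma(1+x+y)$ for $x,y\ge0$. Hence the $\tilde y_l$ are negligible on this circle.

We now compute the leading pole of $\tilde y_{2L}$ at $\delta=0$. Each line carries at most a simple pole. A graph with $L$ loops has at most $3L-3$ lines, with equality only if it is trivalent, in which case it has $2L-2$ vertices. The terms $Y_{L'}$ with $L'<L$ have poles of lower order, and $Y(0)$ has no pole. Therefore $\delta^{3L-3}\tilde y_{2L}$ is holomorphic for $|\delta|\le\delta_1$, and

$$
\delta^{3L-3}\tilde y_{2L}\big|_{\delta=0}=b_L\,c^{3L-3}\gamma^{2L-2},\qquad b_L=\sum\frac1{|\mathrm{Aut}|}, \tag{4.2}
$$

where the sum runs over connected trivalent $L$-loop graphs. No cancellation between graphs is possible in (4.2).

Put $k=L-1$. Then $b_L$ is the number of connected pairings of the legs of $2k$ labelled trivalent vertices, divided by $(2k)!\,6^{2k}$. Arrange the vertices in a cycle, join the first leg of each to the second leg of the next, and pair the third legs arbitrarily. This gives $(2k-1)!\,(2k-1)!!$ different connected pairings. Hence $b_L\ge k!/(2k\cdot36^k)$.

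By the maximum principle, $\max_{|\delta|=\delta_1}|\tilde y_{2L}|\ge c_1^LL!$ for some $c_1>0$. This contradicts negligibility. ∎

The fold must lie in the disc $|\lambda|<\lambda_0$, about whose size we know nothing. We place it there by making the contractions large. Consider a sequence of symmetric tensors $\mathbf D$, with $N$ allowed to vary, of the form

$$
D_{ij}=\kappa M_{ij}\big(f_i\otimes f_j+o(1)\big),\qquad|\kappa|\to\infty. \tag{4.3}
$$

The errors are measured in the nuclear norm, uniformly in $i$ and $j$. We assume the following.

(A) The $f_j$ belong to a fixed finite set of positive smooth solutions.

(B) $M$ is symmetric with nonnegative entries, and its row sums $r_i$ lie in a fixed compact subinterval of $(0,\infty)$.

(C) For some fixed $0<\theta<1/2$, the only eigenvalue of the stochastic matrix $\Pi_{ij}=M_{ij}/r_i$ in $|\zeta-1|\le\theta$ is the simple eigenvalue $1$. Its resolvent on $|\zeta-1|=\theta$ is bounded in the maximum norm, uniformly along the sequence.

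**Lemma 4.** *All sufficiently late members of such a sequence have a fold, for a suitable background.*

*Proof.* Define $z_j>0$ by $z_j^{d-2}\int gf_j^d=1/r_j$, and take $\phi_j=z_jf_j$. These backgrounds are uniformly bounded, so $R$ and $\lambda_0$ can be fixed once and for all. Put

$$\lambda=\frac{i\mu}{d(d-1)v_d\,\kappa},\qquad|\mu|\le2.$$

Then $|\lambda|<\lambda_0$ for large $|\kappa|$. By (i) and (3.2), uniformly for $\|\phi\|<R$,

$$
\kappa\,U=\frac{\mu}{d(d-1)}\Big(\int g\phi^d+O(\epsilon)+O(1/\kappa)\Big). \tag{4.4}
$$

By Cauchy's estimates, (4.4) may be differentiated at the backgrounds.

Define $\iota:\mathbb C^N\to X^N$ and $\ell:X^N\to\mathbb C^N$ by

$$(\iota x)_i=x_if_i,\qquad(\ell\xi)_j=z_j^{d-2}\int gf_j^{d-1}\xi_j.$$

Then $\ell\iota=\operatorname{diag}(1/r_j)$. Since the row sums of $M$ are bounded, (4.3) and (4.4) give, in operator norm,

$$
T/\mu=T_0+o(1)+O(\epsilon),\qquad T_0=\iota M\ell. \tag{4.5}
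$$

The matrix $M\ell\iota$ is conjugate to $\Pi$ by $\operatorname{diag}(r_j)$, and

$$
(\zeta-T_0)^{-1}=\zeta^{-1}\big[1+\iota(\zeta-M\ell\iota)^{-1}M\ell\big].
$$

Thus $T_0$ inherits the spectral properties in (C). Its eigenvector for the eigenvalue $1$ is $e_0=(r_jf_j)_j$.

By (4.5), the Riesz projection $P$ of $T/\mu$ for the circle $|\zeta-1|=\theta$ differs from that of $T_0$ by $o(1)+O(\epsilon)$. It therefore has rank one. The corresponding eigenvalue $\beta(\mu,\epsilon)$ is holomorphic and equals $1+o(1)+O(\epsilon)$.

By Rouché's theorem, $1-\mu\beta$ has exactly one zero $\mu_c(\epsilon)$ in $|\mu-1|<\theta/4$. This zero is simple, and hence holomorphic in $\epsilon$. In the same disc $(1-T)^{-1}-P/(1-\mu\beta)$ is holomorphic. So $\delta\,\boldsymbol\Delta$ is holomorphic, and at $\delta=\epsilon=0$ its range lies in the span of $e=Pe_0=e_0+o(1)$.

Being symmetric, this tensor equals $c\,e\otimes e$. If $c$ were zero, then at $\epsilon=0$ neither $\boldsymbol\Delta$ nor $(1-T)^{-1}=1+\boldsymbol\Delta\mathbf U''$ would have a pole. But the latter has one, since $P\ne0$.

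Finally, (4.4) gives

$$
\kappa\gamma=\mu_c(0)\sum_j\big[(d-2)\,r_j^2/z_j+o(1)\big].
$$

The leading terms are positive and bounded away from zero, because $d\ge3$. Hence $\gamma\ne0$. ∎

## 5 Massive and massless fields

We now prove the theorem. For part (a) we may assume that $g$ is convergent, so that Secs. 3 and 4 apply.

*The massive field.* Take $N=2$, $\mathbf x_1=(a,0,\dots,0)$ and $\mathbf x_2=0$. At spacelike separation

$$
D^+=(2\pi)^{-\frac{s+1}2}(m/\sigma)^{\nu}K_\nu(m\sigma),\qquad\nu=\tfrac{s-1}2,\qquad\sigma^2=|\mathbf x|^2-t^2. \tag{5.1}
$$

For the kernel $D_{12}$ we have $\mathbf x=\mathbf x_1+\boldsymbol\xi$ with $|\boldsymbol\xi|\le4\rho$, and

$$
\sigma=a\Big(1+\frac{2\xi^1}a+\frac{\boldsymbol\xi^2-t^2}{a^2}\Big)^{1/2}.
$$

At $t=0$ the bracket is the product of the two numbers $1+(\xi^1\pm i|\boldsymbol\xi_\perp|)/a$. Both lie in the right half-plane when $|a|>4\rho$. Hence $D_{12}$, with all its derivatives, continues holomorphically to the domain

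$$
\mathcal A=\{a:\ |a|>4\rho,\ |\arg a|<\pi\}.
$$

We define $D_{21}$ there as its transpose.

The kernel decays along the positive axis, but it grows in the left half-plane. Let $a=\tau e^{3\pi i/4}$ with $\tau\to\infty$. Then $\sigma=a+\xi^1+O(1/\tau)$, uniformly for $(t,\boldsymbol\xi)$ in bounded complex sets. The asymptotic formula $K_\nu(z)=\sqrt{\pi/2z}\,e^{-z}(1+O(1/z))$ holds for $|\arg z|\le\pi$. It gives, with all derivatives,

$$
D_{12}=\kappa\big(e^{-mx^1}\otimes e^{mx^1}+O(1/\tau)\big),\qquad\kappa=\mathrm{const}\cdot a^{-s/2}e^{-ma}. \tag{5.2}
$$

Here $|\kappa|\to\infty$, and the functions $e^{\mp mx^1}$ are positive static solutions. The matrix $M$ has entries $M_{12}=M_{21}=1$ and eigenvalues $\pm1$. So (A)–(C) hold, and Lemma 4 gives a point $a_*\in\mathcal A$ and a background $\Phi$ with a fold. We keep this $\Phi$ for all $a$.

Suppose that $G$ is convergent for a set of real $a>4\rho$ of positive outer measure. The constant and the Sobolev index in the estimate (3.1) for $G$ can be taken to be integers. They are therefore the same on a subset of positive outer measure, which we may take to lie in a compact subinterval of $(4\rho,\infty)$. On this subset (3.10) holds uniformly. By continuity it holds on the closure $E$, which has positive measure.

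Choose a relatively compact subdomain of $\mathcal A$ that contains $E$ and $a_*$. Decrease $\lambda_1$ until $\|T\|\le1/2$ on this subdomain for $|\lambda|\le\lambda_1$ and $|\epsilon|\le1$. Then (3.9) holds there uniformly. Lemma 2, applied in the variable $a$, shows that the $y_l$ at $a=a_*$ are negligible on the disc $|\lambda|\le\lambda_1$. This contradicts Lemma 3, and proves (a) for $m>0$.

*The massless field.* Here $D^+=k_s(|\mathbf x|^2-t^2)^{(1-s)/2}$ at spacelike separation, with $k_s>0$. In place of complex separations we use many regions. Let $h$ be a large integer and $Q=h^s$. Place the $N=Q^s$ centres at $\mathbf x_j=h\mathbf n_j$, where $\mathbf n_j$ runs over $\{1,\dots,Q\}^s$. Then (4.3) holds with error $O(1/h)$ and

$$
f_j=1,\qquad\kappa=k_sh,\qquad M_{ij}=Q^{-1}|\mathbf n_i-\mathbf n_j|^{1-s}\quad(i\ne j),\qquad M_{ii}=0. \tag{5.3}
$$

The row sums are at most $CQ^{-1}\sum_{n\le Q}n^{s-1}n^{1-s}=C$. The off-diagonal entries are at least $s^{(1-s)/2}/N$. This proves (B), and it shows that $\Pi_{ij}\ge b/N$ for $i\ne j$, with $0<b<1$ independent of $h$.

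Any two rows of $\Pi$ therefore have common mass at least $b(N-2)/N\ge b/2$. By Doeblin's argument, $\Pi$ reduces the oscillation $\max_{i,j}|x_i-x_j|$ of a vector by at least the factor $1-b/2$. Hence $\|\Pi^n-\Pi_\infty\|\le2(1-b/2)^n$, where $\Pi_\infty$ is a projection onto the constant vectors. The formula

$$
(\zeta-\Pi)^{-1}=\frac{\Pi_\infty}{\zeta-1}+\sum_{n\ge0}\frac{\Pi^n-\Pi_\infty}{\zeta^{n+1}}
$$

then gives (C) with $\theta=b/4$.

For large $h$, Lemma 4 provides a fold. If $G$ were convergent, (3.10) would contradict Lemma 3. This completes the proof of (a).

*Generic divergence.* For $m>0$, put the origin in the interior of $\mathcal K$. Take $\rho$ so small that $g$ and its translates by $a\le5\rho$ are supported in $\mathcal K$. For $m=0$, take $\mathcal K$ large enough to contain the finitely many translates in (a). In both cases $\mathcal D(\mathcal K)$ contains a divergent function.

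The $W_n$ are continuous polynomials of degree $O(n)$ on $\mathcal D(\mathcal K)\times\mathcal S$. By Lemma 1, their series converges only on a meagre set. If the series for $S$ converged on a non-meagre set, it would converge everywhere by the same lemma, and so would $W$. This proves (b).

For (c), choose $\phi\in\mathcal S$ at which $W(g)$ diverges, and $\psi\in\mathcal D(\mathcal K')$ equal to one near $\operatorname{supp}g$. The source $J=(\Box+m^2)(\psi\phi)$ satisfies $iD_FJ=\psi\phi$. By (2.4), $Z[J]$ diverges for this source. Lemma 1, applied on $\mathcal D(\mathcal K')$, completes the proof. ∎

The restriction $d\ge3$ is sharp. For $d\le2$ the connected graphs with external legs are chains, which need no renormalization. With the standard time-ordered product, $W_n$ for $n\ge2$ is

$$
\tfrac12(-i)^n\int gV'(\phi)\,D_F\big(gV''D_F\big)^{n-2}gV'(\phi)
$$

minus its value at $\phi=0$. Since $D_F$ is bounded on $L^2$ between compact sets, $|W_n|\le C^n$. For linear $V$ only $W_1$ survives, and one recovers the normalized scattering function of [1].

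## 6 Conclusions

With the standard time-ordered products, the normalized scattering function of a polynomial interaction has a convergent perturbation series for all coupling functions and fields exactly when the interaction is at most quadratic. For higher degree, no choice of finite renormalizations compatible with (i)–(iv) restores convergence. This covers massive and massless $\phi^4$ theory in four dimensions, and non-renormalizable interactions as well. The proof uses neither unitarity nor Lorentz invariance of the interacting theory, and the coefficients of $V$ may have any sign.

The theorem concerns generic coupling functions and generic fields or sources. It does not decide the convergence of an individual amplitude, such as the vacuum persistence amplitude, or of the series in the adiabatic limit. Since it proceeds by contradiction, it also gives no growth rate for the coefficients. Those questions appear to need information about the renormalized graphs themselves.
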